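\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fdel}{$\F$-\textsc{Minor Deletion}}
\newcommand{\ed}{\mathsf{ed}_{\F}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\tab}{\mathsf{table}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the lifting theorem for kernels for hitting minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
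Let $\F$ be a finite set of connected graphs. The \Fdel{} problem asks for a
smallest vertex set meeting all models of graphs of $\F$ in a given graph.
Bougeret, Brandwein, and Sau [STACS 2026] proved that an exact or approximate
polynomial kernel for this problem, with the size of a given solution as the
parameter, yields one with the size of a modulator to bounded elimination
distance to $\F$-minor-free graphs as the parameter. Their proof extends a long
argument of Jansen and Pieterse [Theor.\ Comput.\ Sci.\ 2020] and a dynamic
programming algorithm of Jansen, de Kroon, and W{\l}odarczyk [STOC 2021].

We give a short proof of the full theorem. It compares graphs by inclusion of
their sets of small rooted minors, and its core is a Helly-type lemma proved by
an induction with three cases. The only external result it uses is the rooted
minor test of Robertson and Seymour.
\end{abstract}

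\section{Introduction}\label{sec:intro}

A \emph{polynomial kernel} shrinks an instance of a parameterized problem, in
polynomial time, to an equivalent one of size polynomial in the
parameter~\cite{FLSZ}. When optimal solutions are large, the solution size is of
little use as a parameter. One then looks at \emph{structural} parameters, such
as the size of a \emph{modulator}: a vertex set whose deletion puts the graph in
a class where the problem is easy.

For \textsc{Vertex Cover}, polynomial kernels were found for modulators to
forests by Jansen and Bodlaender~\cite{JB} and for modulators to bounded
treedepth by Bougeret and Sau~\cite{BS}. Bougeret, Jansen, and Sau~\cite{BJS}
later determined all minor-closed classes for which such a kernel exists, under
the usual complexity assumption.

A common generalization of this and many other problems is \Fdel{}, where $\F$
is a fixed finite set of graphs. Given $G$ and $k$, it asks whether some $k$ or
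fewer vertices can be deleted from $G$ to leave no minor from $\F$. For sets
$\F$ of connected graphs, Jansen and Pieterse~\cite{JP} gave a polynomial kernel
for modulators to bounded treedepth. Treedepth counts the rounds needed to
destroy a graph when each round deletes one vertex from every component. If we
stop as soon as the graph is $\F$-minor-free, we get the \emph{elimination
distance} $\ed$ of Bulian and Dawar~\cite{BD}. Dekker and Jansen~\cite{DJ}
showed that this measure governs the kernelization of \textsc{Feedback Vertex
Set}. Bougeret, Brandwein, and Sau then proved the following lifting theorem,
which is the main result of~\cite{BBS}.

\begin{theorem}[Bougeret, Brandwein, and Sau~\cite{BBS}]\label{thm:main}
Fix a finite set $\F$ of connected graphs, an integer $\eta\ge0$, and a constant
$\alpha\ge1$. Suppose that \Fdel{} has a polynomial kernel (respectively, a
polynomial $\alpha$-approximate kernel) when parameterized by the size of a
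given solution. Then it also has one when parameterized by the size of a given
set $X$ with $\ed(G-X)\le\eta$.
\end{theorem}

The proof in~\cite{BBS} is, to our knowledge, the only one so far. On the
combinatorial side, it adds a new base case to the induction behind the main
lemma of~\cite{JP}, and refers to that paper for the inductive step and for the
analysis of the marking algorithm. That induction works with labeled boundaried
graphs, their pieces and extensions, three sets of prohibitions, and remainders
of solutions. On the algorithmic side, it removes labels by means of gadgets and
adapts the algorithm of Jansen, de Kroon, and W{\l}odarczyk~\cite{JKW} for
$\mathcal H$-treewidth.

\paragraph{Our results.}
We give a complete proof of Theorem~\ref{thm:main} that needs none of this
machinery. It includes the algorithm that lifts approximate solutions. No lemma
of~\cite{BBS,JP,JKW} is used, and the only black box is polynomial-time rooted
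minor testing~\cite{RS}. The treedepth kernel of~\cite{JP} follows from the same
argument. The degree of our kernel has the same doubly exponential form as the
bound in~\cite[Appendix~A]{BBS}.

\paragraph{Organization.}
Section~\ref{sec:summary} outlines the proof and says which ideas are borrowed.
Section~\ref{sec:prelim} collects the facts we need on rooted minors.
Section~\ref{sec:kernel} derives Theorem~\ref{thm:main} from two ingredients,
which are proved in Sections~\ref{sec:tables} and~\ref{sec:helly}.
Section~\ref{sec:discussion} closes with two questions.

\section{Summary of the techniques}\label{sec:summary}

\subsection{The overall scheme}

We keep the scheme of~\cite{GHO,BS,JP,BBS}. First discard all but polynomially
many components of $G-X$. Then move one vertex of each remaining component into
$X$, which lowers the elimination distance, and repeat. All the work is in the
first step. Below, a \emph{solution} of $G$ is a set $Y$ such that $G-Y$ is
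$\F$-minor-free, and $\opt(G)$ is the least size of a solution.

\begin{lemma}[Reducing the number of components, cf.~\cite{JP,BBS}]
\label{lem:reduce}
Fix $\F$ and $\eta$ as in Theorem~\ref{thm:main}. Given $G$ and $X$ with
$\ed(G-X)\le\eta$, one can compute in polynomial time a graph $G'$, obtained
from $G$ by deleting components of $G-X$, and an integer $\Delta\ge0$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G'-X$ has at most $\poly(|X|)$ components;
\item $\opt(G)=\opt(G')+\Delta$;
\item from any solution $Y'$ of $G'$, one can compute in polynomial time a
solution of $G$ of size at most $|Y'|+\Delta$.
\end{enumerate}
\end{lemma}

As in~\cite{JP}, we mark components, and the marking is safe because further
copies of something that is already abundant cannot create a forbidden minor. We
express this with the \emph{folios} of Robertson and Seymour~\cite{RS}. Write
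$P\preceq Q$ if every small minor of $P$ rooted at $X$ is also one of $Q$, and
write $\oplus$ for gluing along $X$. The abundant components of $G'-X-Y'$ form a
graph $R$ with $R\oplus R\preceq R$. A deleted component can be put back at no
extra cost if one of its optimal solutions leaves a graph that is $\preceq R$.
We then say that the component \emph{fits} into $R$.

\subsection{Ingredient 1: computing tables}

The \emph{table} of a component with respect to a set $L\subseteq X$ of constant
size lists the folios that its optimal solutions leave when only the edges to
$L$ are kept. We compute it by keeping one partial solution for each size and
folio. This is the standard method of representatives, also used
in~\cite{JKW,BBS}. Since $\eta$ is a constant, the $\F$-minor-free parts can be
handled by brute force.

\subsection{Ingredient 2: small blocking sets}

We show that if a component does not fit into $R$, then a constant number of
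vertices of $X$ already prevent it from fitting. This takes the place of the
main lemmas of~\cite{JP,BBS}. It is a bound on \emph{blocking sets}, a notion
that comes from \textsc{Vertex Cover}~\cite{JB,HKP}; see~\cite{GGH} for its role
in lower bounds for \Fdel{}.

Several features of the proof come from earlier work. Branching on a root and
splitting into components is the strategy of~\cite{JP}, and our bound on the
neighborhoods of components of $R$ corresponds to their saturation condition.
That solutions have few vertices in an $\F$-minor-free part is used
in~\cite{JKW,BBS}, and our set $Y_0$ in that case is akin to the small hitting
sets in the base cases of~\cite{DJ,BBS}.

The simplification comes from the statement we prove by induction. It has a
budget and a single constraint $P-Y\preceq T\oplus R$, where $T$ touches
boundedly many vertices of $X$. By Lemma~\ref{lem:cut}, a constraint of this
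form splits into constraints of the same form on the components. When a root is
kept, a pigeonhole argument confines its relevant neighbors to a bounded set.
This replaces the counting of remainders in~\cite{JP,BBS}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Kernels.}
A \emph{polynomial $\alpha$-approximate kernel}~\cite{LPRS}, for $\alpha\ge1$,
consists of two polynomial-time algorithms. The first maps an instance to one of
size polynomial in the parameter. The second turns a $\beta$-approximate
solution of the new instance, for any $\beta\ge1$, into an
$\alpha\beta$-approximate solution of the original one. The cost of a solution
is its size.

\paragraph{Graphs.}
Graphs are finite and simple. We fix a finite set $\F$ of connected graphs,
nonempty since otherwise the problem is trivial, and put
$h=\max_{H\in\F}|V(H)|$. All constants may depend on $\F$. By connectivity,
$\opt$ is additive over components. Also, $\opt(G)\le\opt(G-v)+1$ for every
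vertex $v$.

We use the recursive description of elimination distance. We have $\ed(G)=0$ if
and only if $G$ is $\F$-minor-free. For $\eta\ge1$, we have $\ed(G)\le\eta$ if
and only if every component $C$ has a vertex $v$, called a \emph{root}, with
$\ed(C-v)\le\eta-1$. Deleting vertices does not increase $\ed$. For fixed
$\eta$, roots can be found in polynomial time by trying all vertices recursively
and testing for minors~\cite{RS}.

\paragraph{Graphs with terminals.}
An \emph{$X$-graph} is a graph $P$ with $X\subseteq V(P)$. The vertices of $X$
are its \emph{terminals}. Its \emph{interior} is $P^\circ=P-X$, and its
\emph{support} $\partial P$ is the set of terminals that are not isolated. For
$L\subseteq X$, the \emph{restriction} $P|_L$ is obtained by deleting all edges
incident with $X\setminus L$.

The \emph{sum} $P\oplus Q$ is obtained from disjoint copies of two $X$-graphs by
identifying equal terminals and merging parallel edges. The empty sum is the
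edgeless graph on $X$. A \emph{bridge} is an $X$-graph that either has empty
interior and exactly one edge, or has a nonempty connected interior and no edge
between terminals. Every $X$-graph is the sum of its bridges: one for each edge
between terminals and one for each component of the interior.

\paragraph{Folios.}
A \emph{pattern} is an $X$-graph with at most $h$ interior vertices, taken up to
isomorphisms that fix every terminal. A \emph{model} of an $X$-graph $J$ in $P$
is a minor model in which the branch set of each terminal $x$ contains $x$. Thus
this branch set contains no other terminal, and the branch sets of interior
vertices lie in $P^\circ$. Let $\folio(P)$ be the set of patterns with a model
in $P$, and write
\[
P\preceq Q \quad\text{if}\quad \folio(P)\subseteq\folio(Q).
\]
We write $\preceq_X$ when the terminal set needs to be named. Adding the same
isolated terminal to $P$ and $Q$ does not affect this relation, and we add or
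drop such terminals freely. The following facts are routine.

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be $X$-graphs.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $P$ is a subgraph of $Q$, then $P\preceq Q$. Folios are closed under
deleting edges and interior vertices.
\item $\folio(P|_L)=\{J\in\folio(P):\partial J\subseteq L\}$.
\item A pattern is in $\folio(P\oplus Q)$ if and only if it equals
$J_1\oplus J_2$ with $J_1\in\folio(P)$ and $J_2\in\folio(Q)$. In particular,
$\oplus$ is monotone with respect to $\preceq$.
\item If $v\notin X$ is a vertex of both graphs and $P\preceq_{X\cup\{v\}}Q$,
then $P\preceq_X Q$.
\item Let $P\preceq Q$. If $Q$ is $\F$-minor-free, so is $P$. If $Q^\circ$ is
$\F$-minor-free, so is $P^\circ$.
\item Let $P\preceq Q$. For every component $K$ of $P^\circ$ there is a
component $K'$ of $Q^\circ$ with $N_P(K)\subseteq N_Q(K')$.
\end{enumerate}
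\end{lemma}

\begin{proof}
Item (a) is immediate. For (b), a terminal isolated in the host graph is
isolated in every pattern of its folio. Conversely, the branch set of a terminal
that is isolated in $J$ can be shrunk to that terminal.

For (c), take a model in $P\oplus Q$. The branch set of an interior vertex lies
in $P^\circ$ or in $Q^\circ$. The branch set of a terminal $x$ meets each of $P$
and $Q$ in a connected set containing $x$. Assigning each edge of the pattern to
a side that realizes it gives $J_1$ and $J_2$. Conversely, models of $J_1$ and
$J_2$ unite to a model of their sum.

For (d), take a model in $P$ of a pattern $J$ over $X$. If $v$ is in no branch
set, add $\{v\}$ as a new one. If $v$ is in the branch set of a terminal $x$,
split that set into two adjacent connected sets containing $x$ and $v$,
respectively. Now name the set containing $v$ after $v$. The adjacencies among
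the sets define a pattern $J'$ over $X\cup\{v\}$ with a model in $P$, hence in
$Q$. As $J$ has a model in $J'$ over $X$, it has one in $Q$.

For (e), repeated use of (d) gives $P\preceq_\emptyset Q$, so every minor of $P$
with at most $h$ vertices is a minor of $Q$. Moreover, $H\in\F$ is a minor of
$P^\circ$ exactly when $H$ together with the isolated terminals is in
$\folio(P)$.

For (f), $\folio(P)$ contains the pattern with one interior vertex joined to
$N_P(K)$. In a model of it in $Q$, the branch set of that vertex lies in a
component $K'$ of $Q^\circ$, and every terminal of $N_P(K)$ has a neighbor in
$K'$.
\end{proof}

We refer to these items simply as (a)--(f), and we use (a) and the monotonicity
of $\oplus$ without comment. By (b), the $X$-graphs with support inside a fixed
set of at most $t$ terminals have at most $M(t)$ different folios, where we put
\[
M(t)=2^{(h+1)2^{(t+h)^2}}\qquad\text{and}\qquad\rho(t)=h+t^2 .
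\]

\begin{proposition}[Robertson and Seymour~\cite{RS}; see also~\cite{KPS}]
\label{prop:RS}
For fixed $h$ and $t$, the folio of an $X$-graph $P$ with $|\partial P|\le t$
can be computed in polynomial time.
\end{proposition}

\begin{lemma}[Repetition]\label{lem:repeat}
Let $R$ be a sum of $X$-graphs, each with support of size at most $t$. If every
folio that occurs among the summands occurs at least $\rho(t)$ times, then
$R\oplus R\preceq R$.
\end{lemma}

\begin{proof}
By (c), any $J\in\folio(R\oplus R)$ is a sum of patterns, one from the folio of
each summand of $R\oplus R$. Consider the patterns coming from summands with one
particular folio. By (b), their supports lie in a common set of at most $t$
terminals. At most $h$ of them have an interior vertex, and together they have
at most $t^2$ edges between terminals. So all but $\rho(t)$ of them can be
dropped without changing the sum. After doing so for every folio, (c) gives
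$J\in\folio(R)$.
\end{proof}

\begin{lemma}[Restriction]\label{lem:cut}
If $Q\preceq T\oplus R$, then $Q\preceq Q|_{\partial T}\oplus R$.
\end{lemma}

\begin{proof}
Let $J\in\folio(Q)$. By (c), $J=J_1\oplus J_2$ with $J_1\in\folio(T)$ and
$J_2\in\folio(R)$. We have $J_1\in\folio(Q)$ by (a) and
$\partial J_1\subseteq\partial T$ by (b). Hence
$J_1\in\folio(Q|_{\partial T})$ by (b), and (c) concludes.
\end{proof}

\section{The theorem from the two ingredients, and consequences}
\label{sec:kernel}

\begin{definition}
The \emph{table} of an $X$-graph $P$ is
\[
\tab(P)=\{\folio(P-Y): Y\text{ is an optimal solution of }P^\circ\}.
\]
A \emph{reservoir} is an $X$-graph $R$ such that $R\oplus R\preceq R$, the
interior $R^\circ$ is $\F$-minor-free, and each component of $R^\circ$ has fewer
than $h$ neighbors in $X$. We say that $P$ \emph{fits} into $R$ if
$P-Y\preceq R$ for some optimal solution $Y$ of $P^\circ$.
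\end{definition}

\begin{lemma}[Ingredient 1]\label{lem:tables}
Fix $\eta$ and $t$. Given an $X$-graph $P$ with $\ed(P^\circ)\le\eta$ and
$|\partial P|\le t$, one can compute $\tab(P)$ and an optimal solution of
$P^\circ$ in polynomial time.
\end{lemma}

\begin{lemma}[Ingredient 2]\label{lem:helly}
There is a constant $\gamma$, depending only on $\F$ and $\eta$, with the
following property. Let $R$ be a reservoir and let $P$ be an $X$-graph with
$\ed(P^\circ)\le\eta$. If $P|_L$ fits into $R$ for every $L\subseteq X$ with
$|L|\le\gamma$, then $P$ fits into $R$.
\end{lemma}

\subsection{The kernel}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
View $G$ as an $X$-graph, and let $P_C$ be the bridge whose interior is the
component $C$ of $G-X$. Put
\[
b=\bigl(h+\rho(h)M(h)\bigr)(|X|+1)^h,\qquad m=|X|+b+1 .
\]
The algorithm has one rule.
\begin{quote}
For each $L\subseteq X$ with $|L|\le\gamma$, group the components $C$ according
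to $\tab(P_C|_L)$. Mark $m$ components of each group, or the whole group if it
is smaller.
\end{quote}
Let $G'$ be obtained by deleting the unmarked components, and let $\Delta$ be
the sum of their optima. By Lemma~\ref{lem:tables}, this takes polynomial time.
At most $(|X|+1)^\gamma\,2^{M(\gamma)}\,m$ components are marked, which
gives~(i). Since $G'$ and the unmarked components are disjoint subgraphs of $G$,
we have $\opt(G)\ge\opt(G')+\Delta$. So (ii) follows from (iii), which we now
prove.

Let $Y'$ be a solution of $G'$. We may assume that $|Y'|\le|X|+\opt(G'-X)$, as
otherwise we replace $Y'$ by $X$ together with optimal solutions of the marked
components. Hence $Y'\cap V(C)$ is an optimal solution of $C$ for all but at
most $|X|$ marked components $C$. From now on the terminal set is
$X_0=X\setminus Y'$. Put $W=G'-Y'$ and $P'_C=P_C-(X\cap Y')$. For
$L\subseteq X_0$, the graphs $P'_C|_L$ and $P_C|_L$ differ only in isolated
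terminals.

\step{The reservoir.}
Call a component of $W^\circ$ \emph{wide} if it has at least $h$ neighbors in
$X_0$. Call it \emph{rare} if it is not wide and fewer than $\rho(h)$ non-wide
components have a bridge with the same folio as its own. The graph $W$ is
$\F$-minor-free, so it has no $K_h$ minor and thus no $K_{h,h}$ minor. Any $h$
terminals are therefore all adjacent to fewer than $h$ components, and at most
$h(|X|+1)^h$ components are wide. At most $\rho(h)M(h)(|X|+1)^h$ are rare. In
total, at most $b$ components are wide or rare.

Let $R$ be the sum of the bridges of all other components of $W^\circ$. It is a
reservoir by Lemma~\ref{lem:repeat}. Since $R$ is a summand of $W$, we also have
$W\oplus R\preceq W$.

\step{Unmarked components fit.}
Call a marked component $D$ \emph{typical} if $Y'\cap V(D)$ is an optimal
solution of $D$ and no component of $D-Y'$ is wide or rare. In that case
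$P_D-Y'$ is a subgraph of $R$, so $P'_D$ fits into $R$. At most $|X|+b<m$ marked
components are not typical.

Let $C$ be unmarked and let $L\subseteq X_0$ with $|L|\le\gamma$. The group of
$C$ for $L$ has $m$ marked members, so it has a typical member $D$. Then
$P'_D|_L$ fits into $R$, and so does $P'_C|_L$, which has the same table. By
Lemma~\ref{lem:helly}, $C$ has an optimal solution $Y_C$ with
$P'_C-Y_C\preceq R$.

Let $Y$ be the union of $Y'$ and these sets $Y_C$. Then $|Y|=|Y'|+\Delta$ and
\[
G-Y\;=\;W\oplus\bigoplus_{C\text{ unmarked}}(P'_C-Y_C)
\;\preceq\;W\oplus R\;\preceq\;W .
\]
By (e), $Y$ is a solution of $G$.

\step{Finding the sets $Y_C$.}
We can compute $R$ by Proposition~\ref{prop:RS}. By Lemma~\ref{lem:helly} and
(b), an $X_0$-graph $P$ with $\ed(P^\circ)\le\eta$ fits into $R$ if and only if,
for every $L\subseteq X_0$ with $|L|\le\gamma$, some member of $\tab(P|_L)$ is
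contained in $\folio(R|_L)$. This can be tested in polynomial time. If $P$ fits
and $\opt(P^\circ)>0$, then some interior vertex $v$ satisfies
$\opt(P^\circ-v)=\opt(P^\circ)-1$ and is such that $P-v$ fits. Starting from
$P'_C$, we repeatedly find and delete such a vertex until the optimum is zero.
The deleted vertices form a suitable set $Y_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eta\ge1$, apply Lemma~\ref{lem:reduce} and add to $X$ one root of each
component of $G'-X$. The new modulator has size $\poly(|X|)$ and leaves
elimination distance at most $\eta-1$. After $\eta$ such rounds we have a graph
$G^*$, a solution $X^*$ of $G^*$ of size $\poly(|X|)$, and an integer
$\Delta^*\ge0$ with $\opt(G)=\opt(G^*)+\Delta^*$. Moreover, a solution $Y^*$ of
$G^*$ yields in polynomial time a solution of $G$ of size at most
$|Y^*|+\Delta^*$.

Now apply the assumed kernel to $G^*$ with the given solution $X^*$. Its output
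has size $\poly(|X|)$ and comes with a solution, which is a valid modulator for
every $\eta$. In the exact case we use the budget $k-\Delta^*$, returning a
trivial no-instance if it is negative, and the output is equivalent to the
input. In the approximate case, a $\beta$-approximate solution of the output
gives a solution of $G^*$ of size at most $\alpha\beta\,\opt(G^*)$. This in turn
gives a solution of $G$ of size at most
$\alpha\beta\,\opt(G^*)+\Delta^*\le\alpha\beta\,\opt(G)$.
\end{proof}

\subsection{Consequences}

The applications in~\cite{BBS} combine Theorem~\ref{thm:main} with known
results, and they carry over unchanged. The kernel of~\cite{FLMS}, made
deterministic by~\cite{GLLMW}, gives a polynomial kernel for modulators to
bounded $\ed$ whenever $\F$ contains a planar graph. The kernel of~\cite{JW}
gives a constant-factor approximate one for \textsc{Planar Vertex Deletion}. The
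dichotomies of~\cite{BBS} need in addition the lower bounds of~\cite{DJ,BBS},
which we do not reprove.

We also recover the kernel of Jansen and Pieterse~\cite{JP}. If $G-X$ has
treedepth at most $\eta$, then $\ed(G-X)\le\eta$. In each round of the proof
above, choose in every component a vertex whose deletion lowers its treedepth.
After $\eta$ rounds $V(G^*)=X^*$, so $G^*$ itself has size $\poly(|X|)$.

\section{Ingredient 1: Computing the tables}\label{sec:tables}

Call two sets $Y,Y'\subseteq V(P^\circ)$ \emph{equivalent} if $|Y|=|Y'|$ and
$\folio(P-Y)=\folio(P-Y')$. By (e), a set equivalent to a solution of $P^\circ$
is again a solution. Lemma~\ref{lem:tables} follows from the case $d=0$ of the
next lemma, by taking the smallest sets of the list and computing their folios.

\begin{lemma}\label{lem:lists}
Fix $\eta,d,t\ge0$. Given an $X$-graph $P$ with $\ed(P^\circ)\le\eta$ and
$|\partial P|\le t$, one can compute in polynomial time a list of solutions of
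$P^\circ$ such that every solution of size at most $\opt(P^\circ)+d$ is
equivalent to one in the list.
\end{lemma}

\begin{proof}
To \emph{prune} a list is to discard its non-solutions and keep one set from
each equivalence class. By Proposition~\ref{prop:RS} this takes polynomial time,
and it leaves at most $(|V(P)|+1)M(t)$ sets. We use induction on $\eta$. If
$\eta=0$, then $\opt(P^\circ)=0$, and we prune the list of all subsets of
$V(P^\circ)$ of size at most $d$. Let $\eta\ge1$.

Suppose first that $P$ is a bridge. If $P^\circ$ is empty, the list is
$\{\emptyset\}$. Otherwise let $v$ be a root of $P^\circ$. Compute a list for
$P-v$ with parameters $(\eta-1,d,t)$, and add $v$ to each of its sets. This
accounts for the solutions containing $v$. Compute also a list for $P$ as an
$(X\cup\{v\})$-graph with parameters $(\eta-1,d+1,t+1)$. By (d), this accounts
for the solutions avoiding $v$. Prune the union of the two lists.

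In general, we add the bridges of $P$ one at a time. Given lists for $Q_1$ and
$Q_2$, we form all unions of a set from each and prune. This is a valid list for
$Q_1\oplus Q_2$. Indeed, a solution within $d$ of the optimum is within $d$ of
the optimum on each side, and by (c) each side may be replaced by an equivalent
set.

The recursion has depth $\eta$ and makes two calls per bridge, so the running
time is polynomial.
\end{proof}

\section{Ingredient 2: Finding a small blocking set}\label{sec:helly}

\subsection{The inductive statement}

Let $R$ be a reservoir over $X$. An \emph{instance} is a triple $(P,T,k)$, where
$P$ and $T$ are $X$-graphs, $T^\circ$ is $\F$-minor-free, and $k$ is an integer.
For $L\subseteq X$, a set $Y\subseteq V(P^\circ)$ is \emph{$L$-feasible} if
\[
|Y|\le k\qquad\text{and}\qquad (P-Y)|_L\preceq T\oplus R .
\]
The instance is \emph{feasible} if it has an $X$-feasible set, and $L$ is
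\emph{blocking} if there is no $L$-feasible set. These notions depend on $T$
only through its folio. An $L$-feasible set is $L'$-feasible for every
$L'\subseteq L$, so supersets of blocking sets are blocking. Items (e) and (f)
give the following.

\begin{observation}\label{obs:feasible}
Every $L$-feasible set $Y$ is a solution of $P^\circ$. For each component $K$ of
$P^\circ-Y$, the set $N_P(K)\cap L$ is contained in $\partial T$ or has fewer
than $h$ elements.
\end{observation}

\begin{lemma}\label{lem:block}
For all $\eta\ge0$, $d\ge-1$, and $t\ge0$ there is a constant $g(\eta,d,t)$ such
that, for every $X$ and every reservoir $R$ over $X$, each infeasible instance
$(P,T,k)$ with
\[
\ed(P^\circ)\le\eta,\qquad k\le\opt(P^\circ)+d,\qquad|\partial T|\le t
\]
has a blocking set of size at most $g(\eta,d,t)$.
\end{lemma}

Lemma~\ref{lem:helly} is the special case where $T$ is the edgeless graph on $X$
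and $k=\opt(P^\circ)$, with $\gamma=g(\eta,0,0)$. Indeed, $L$ is then blocking
exactly when $P|_L$ does not fit into $R$.

\subsection{Proof of Lemma~\ref{lem:block}}

We use lexicographic induction on $(\eta,d)$, for all $t$ at once. If $d=-1$,
then $\emptyset$ is blocking by Observation~\ref{obs:feasible}, so let $d\ge0$.
Put $Z=\partial T$. \emph{Bounded} means bounded in terms of $\F$, $\eta$, $d$,
and $t$. Cases 1 and 2 treat bridges, and Case 3 reduces the general statement
to bridges with the same parameters.

The set $\partial P$ is always blocking, since $P|_{\partial P}=P$. This settles
bridges with empty interior, so in Cases 1 and 2 we assume that $P^\circ$ is
nonempty. For every interior vertex $v$, the instance $(P-v,T,k-1)$ is
infeasible, and:
\begin{equation}\label{eq:star}
\text{if $L$ is blocking for $(P-v,T,k-1)$, then no $L$-feasible set of
$(P,T,k)$ contains $v$.}
\end{equation}

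\step{Case 1: $P$ is a bridge and $\eta=0$.}
Here $k\le d$. Let $s=\max(t,h)$. If $|\partial P|\le(2d+1)s$, we are done.
Otherwise choose $L_0\subseteq\partial P$ of size $(2d+1)s+1$. We may assume
that $L_0$ is not blocking, and we fix an $L_0$-feasible set $Y_0$.

We claim that every $L_0$-feasible set $Y$ meets $Y_0$. Suppose that
$Y\cap Y_0=\emptyset$. Choose a nonempty set $A\subseteq V(P^\circ)$ containing
$Y\cup Y_0$, with $|A|\le2d+1$. For $w\in A$, let $K_w$ be the component
containing $w$ of $P^\circ-Y$ if $w\notin Y$, and of $P^\circ-Y_0$ otherwise.
Since $P^\circ$ is connected, each of its vertices has a shortest path to $A$ in
$P^\circ$, and if this path ends at $w$, then it lies in $K_w$. So the graphs
$K_w$ cover $P^\circ$. By Observation~\ref{obs:feasible}, each has at most $s$
neighbors in $L_0$. As every terminal of $L_0$ has a neighbor in $P^\circ$, we
get $|L_0|\le(2d+1)s$, a contradiction.

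For each $v\in Y_0$, add to $L_0$ a bounded blocking set of $(P-v,T,k-1)$, which
exists by induction with parameters $(0,d-1,t)$. The resulting set is bounded,
and it is blocking by the claim and~\eqref{eq:star}.

\step{Case 2: $P$ is a bridge and $\eta\ge1$.}
Let $v$ be a root of $P^\circ$ and put $X'=X\cup\{v\}$. We regard $R$ also as a
reservoir over $X'$, with $v$ as an isolated terminal. Call an $X'$-graph $T'$
\emph{admissible} if its support over $X'$ has size at most $t+h$ and
$T'\preceq_X T\oplus R$. By (e), $(P,T',k)$ is then an instance over $X'$. It is
infeasible, because $P-Y\preceq_{X'}T'\oplus R$ would give, by (d),
\[
P-Y\;\preceq_X\;T'\oplus R\;\preceq_X\;T\oplus R\oplus R\;\preceq_X\;T\oplus R .
\]
By induction with parameters $(\eta-1,d+1,t+h)$, it has a bounded blocking set
$B(T')\subseteq X'$. We choose this set to depend only on the folio of $T'$ over
$X'$.

Let $L_0$ be the union of $Z$ and a bounded blocking set of $(P-v,T,k-1)$, which
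exists by induction with parameters $(\eta-1,d,t)$. For $0\le i<h$, define
\[
L_{i+1}=L_i\cup\bigcup\bigl\{B(T')\setminus\{v\}:\ T'\text{ is admissible and }
\partial T'\subseteq L_i\cup\{v\}\bigr\}.
\]
Each step adds at most $(|L_i|+2)^{t+h}M(t+h)$ bounded sets, so $L_h$ is
bounded. We show that it is blocking.

Suppose that $Y$ is $L_h$-feasible. By~\eqref{eq:star}, $v\notin Y$. Let $K$ be
the component of $P^\circ-Y$ containing $v$. By Observation~\ref{obs:feasible},
$K$ has fewer than $h$ neighbors in $L_h\setminus Z$. Hence, for some $i<h$, it
has no neighbor in $L_{i+1}\setminus L_i$. Write
\[
Q=(P-Y)|_{L_{i+1}}=Q_1\oplus Q_2,\qquad T'=Q_1\oplus(Q_2|_Z),
\]
where $Q_1$ is the bridge of the $X$-graph $Q$ with interior $K$, and $Q_2$ is
the sum of the other bridges. Then $T'\preceq_X Q\preceq_X T\oplus R$. The
support of $T'$ over $X'$ lies in $Z\cup(N_P(K)\cap L_i)\cup\{v\}$, which has at
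most $t+h$ elements. So $T'$ is admissible and $B(T')\subseteq L_{i+1}\cup\{v\}$.

On the other hand, $Q_2\preceq_X T\oplus R$, so Lemma~\ref{lem:cut} gives
$Q_2\preceq_X(Q_2|_Z)\oplus R$. Add $v$ to both sides as an isolated terminal,
and then take the sum with $Q_1$ over $X'$. This gives $Q\preceq_{X'}T'\oplus R$.
Thus $Y$ is $(L_{i+1}\cup\{v\})$-feasible for $(P,T',k)$, although this set
contains the blocking set $B(T')$. This is a contradiction.

\step{Case 3: $P$ is arbitrary.}
Let $P_1,\dots,P_r$ be the bridges of $P$, and put $o_i=\opt(P_i^\circ)$ and
$q=\rho(t)M(t)+d+1$. A \emph{target} is an $X$-graph with support in $Z$ and
$\F$-minor-free interior. We identify targets with equal folios, so there are at
most $M(t)$ of them.

For a target $U$, call an index $i$ \emph{$U$-hard} if $(P_i,U,o_i)$ is
infeasible. For each $U$, select $q$ of the $U$-hard indices, or all of them if
there are fewer. Let $L$ be the union of $Z$ and one bounded blocking set for
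each infeasible instance $(P_i,U',k')$ such that $i$ is selected, $U'$ is a
target, and $o_i\le k'\le o_i+d$. These sets exist because $P_i$ is a bridge.
The set $L$ is bounded, and we show that it is blocking.

Suppose that $Y$ is $L$-feasible. Put $Y_i=Y\cap V(P_i^\circ)$ and
$T_i=(P_i-Y_i)|_Z$. Each $Y_i$ is a solution of $P_i^\circ$, so each $T_i$ is a
target. The integers $|Y_i|-o_i$ are nonnegative and have sum at most $d$. Since
$(P_i-Y_i)|_L\preceq T\oplus R$ and $Z\subseteq L$, Lemma~\ref{lem:cut} gives
$(P_i-Y_i)|_L\preceq T_i\oplus R$. So $L$ is not blocking for $(P_i,T_i,|Y_i|)$.
By the choice of $L$,
\begin{equation}\label{eq:selected}
(P_i,T_i,|Y_i|)\text{ is feasible for every selected index }i .
\end{equation}

Call $i$ \emph{frequent} if $\folio(T_i)$ occurs at least $\rho(t)$ times among
the folios of $T_1,\dots,T_r$. Let $U$ be the sum of the $T_i$ with $i$
frequent, and let $S=T_1\oplus\dots\oplus T_r$. Then $U$ is a target, and
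$U\oplus U\preceq U$ by Lemma~\ref{lem:repeat}. As $U$ is a summand of $S$, we
get $S\oplus U\preceq S$. Also, $S=(P-Y)|_Z\preceq T\oplus R$.

All but at most $\rho(t)M(t)+d<q$ indices $i$ are frequent and satisfy
$|Y_i|=o_i$. If such an index is selected, then it is not $U$-hard,
by~\eqref{eq:selected} and $T_i\preceq U$. Hence fewer than $q$ selected indices
are $U$-hard. By the selection rule, \emph{every} $U$-hard index is then
selected.

We can therefore choose an $X$-feasible set $Y_i^*$ for $(P_i,T_i,|Y_i|)$ if $i$
is selected, and for $(P_i,U,o_i)$ otherwise. The union $Y^*$ of these sets has
size at most $|Y|\le k$. Using $U\oplus U\preceq U$ and $R\oplus R\preceq R$, we
obtain
\[
P-Y^*\;=\;\bigoplus_{i=1}^r(P_i-Y_i^*)\;\preceq\;S\oplus U\oplus R
\;\preceq\;S\oplus R\;\preceq\;T\oplus R .
\]
So $(P,T,k)$ is feasible, a contradiction. This completes the proof of
Lemma~\ref{lem:block}, and with it that of Theorem~\ref{thm:main}.\qed

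\begin{remark}[The degree of the kernel]
Starting from $(\eta,0,0)$, the induction has depth $O(\eta+1)$ and only meets
values $d\le\eta$ and $t\le\eta h$. All the constants $M(t)$, $q$, and $s$ that
occur are thus at most some $\mu=2^{2^{\poly(\eta+h)}}$. If $g\ge\mu$ bounds the
blocking sets used in a step, then Cases 1 and 3 produce a set of size
$g^{O(1)}$, and Case 2 produces one of size at most $g^{(t+h+O(1))^h}$. Hence
$\gamma\le2^{2^{\poly(\eta+h)}}$. One round of the kernel leaves
$O((|X|+1)^{\gamma+h})$ components. So an assumed kernel of degree $p$ is lifted
to one of degree at most $p(\gamma+h)^\eta\le p\cdot2^{2^{\poly(\eta+h)}}$.
\end{remark}

\section{Discussion and further research}\label{sec:discussion}

Whether Theorem~\ref{thm:main} holds when $\F$ contains disconnected graphs was
asked in~\cite{BBS}, and our proof does not answer this. The facts on folios in
Section~\ref{sec:prelim} do not use connectivity. The rest of the argument needs
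it to ensure that solutions of different components combine, so that $\opt$ is
additive.

The doubly exponential degree comes from the number $M(t)$ of folios, over which
Cases 2 and 3 branch. For \textsc{Vertex Cover}, a degree exponential in $\eta$
is unavoidable unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, already
for treedepth modulators~\cite{JP}. Can the constant $\gamma$ of
Lemma~\ref{lem:helly} be taken to be $2^{\poly(\eta+h)}$?

\end{document}
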